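\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\lR}{\ell_R}
\newcommand{\srl}{\operatorname{srl}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newenvironment{steps}{\begin{enumerate}[label=\arabic*$^\circ$.]}{\end{enumerate}}

\title{Powers of Coxeter elements as products of reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a non-affine Coxeter group of rank at least three in which no two simple reflections commute, and let $c$ be a Coxeter element. We give a closed formula for the reflection length of every power of $c$ in three cases: all labels of $W$ are at least four, all labels are equal, or $W$ has rank three. The formula depends on only two labels, with one exception, the triangle group $(3,3,4)$. This settles the problem, left open by Lotz, of determining these lengths in single braided Coxeter groups. The proof compares the length of a trivial word with the number of copies of $c$ needed to spell it. As a consequence, we obtain the stable reflection length of $c$. We also disprove Lotz's conjecture that compares reflection length in a Coxeter group with that in the universal Coxeter group.

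\medskip\noindent
{\it Key words:} Coxeter group, Coxeter element, reflection length, sorting word, disc diagram
\end{abstract}

\section{Introduction}

The reflection length $\lR(w)$ of an element $w$ of a Coxeter group is the least number of reflections whose product is $w$. In a finite group it is the codimension of the fixed space of $w$ (Carter \cite{Car72}). In an affine group it is bounded (McCammond--Petersen \cite{MP11}), and Lewis--McCammond--Petersen--Schwer \cite{LMPS19} found a formula for it. In every other irreducible Coxeter group it is unbounded, by a theorem of Duszenko \cite{Dus12}, and few of its values are known.

The natural test case is the sequence of powers of a Coxeter element $c=s_1\cdots s_n$. For universal Coxeter groups, which have no braid relations, one has $\lR(c^k)=(n-2)k+2$; see \cite{MP11} for $n=3$ and \cite{Lot24} in general. Lotz \cite{Lot24} proved that $\lR(c^k)$ is unbounded when the labels $m_{ij}$, the orders of the products $s_is_j$ with $i\neq j$, are large enough. For \emph{single braided} groups, where all labels are equal, he obtained upper bounds and left the exact values open. Fournier-Facio--Lotz--Marquis \cite{FLM25} then studied the stable reflection length $\srl(w)=\lim_k\lR(w^k)/k$, and in particular its positivity.

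We first compute $\lR(c^k)$ exactly. Put the indices $1,\dots,n$ around a circle. Two pairs of indices are \emph{separated} if the chords joining them are disjoint, endpoints included. Let $m$ be the smallest label. Let $m'\geq m$ be the smallest label of a pair that is separated from some pair of label $m$, with $m'=\infty$ if there is no such pair. For $k\geq1$ put
\begin{equation}\label{eq:G}
 a=\fl{\frac km},\qquad b=\fl{\frac{k-1-(m-1)a}{m'-1}},\qquad G(k)=a+b.
\end{equation}
Here $b=0$ if $m'=\infty$, and $a=b=0$ if $m=\infty$. The results of \S\ref{sec:main} can be summarized as follows.

\begin{theorem}\label{thm:A}
Let $W$ have rank $n\geq3$ and all labels in $\{3,4,\dots,\infty\}$, and let $k\geq1$.
\begin{itemize}
\item If $m\geq4$, or if $m=m'=3$, then
\[ \lR(c^k)=(n-2)k+2-2G(k). \]
\item If $n=3$ and the labels are neither $(3,3,3)$ nor $(3,3,4)$, then the same formula holds. It reads $\lR(c^k)=k+2-2\fl{k/m}$.
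\item If $n=3$ and the labels are $(3,3,4)$, in any order, then $\lR(c^k)=k+2-2\fl{3k/8}$.
\end{itemize}
\end{theorem}

The group $(3,3,3)$ is affine and is covered by \cite{LMPS19}. Thus the problem is solved for all single braided groups. For these groups we also treat every prefix of the infinite word $ccc\cdots$ (Corollary~\ref{cor:single}); since upper bounds were found in \cite{Lot24}, what we claim as new there is the lower bound. We do not treat groups with a label $2$, or groups of rank at least four with $m=3<m'$.

Our second result concerns a conjecture from \cite{Lot24}. A reduced word for $W$ can also be read in the universal Coxeter group on the same generators. Lotz conjectured that the word has a letter whose omission lowers the reflection length in both groups.

\begin{theorem}\label{thm:B}
There is an element of a right-angled Coxeter group of rank seven that has only one reduced word, and no letter of this word has the conjectured property.
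\end{theorem}

Both proofs start from Dyer's theorem \cite{Dye01}, which reduces reflection length to finding a longest trivial subword. To decide whether a word fits inside $c^k$, we cut it into subwords of $c$, as in Reading's $c$-sorting words \cite{Rea07}. The number of pieces is a winding number, and we compute it on a disc diagram. This is an angle count in the spirit of the combinatorial Gauss--Bonnet theorem (cf.\ \cite{MW02}), with angles prescribed by the order of the letters in $c$.

\section{Preliminaries}

Let $W$ be a Coxeter group with simple reflections $s_1,\dots,s_n$, and let $c=s_1\cdots s_n$. Every Coxeter element has this form for some numbering. From \S\ref{sec:winding} to the end of \S\ref{sec:main}, and in the appendix, we assume that $n\geq3$ and that all labels are at least $3$.

\subsection{Words and reflection length}

We write words in the indices, so that $121$ stands for $s_1s_2s_1$. The number of letters of a word $v$ is denoted by $|v|$. A \emph{subword} is obtained by deleting any set of letters. A word is \emph{trivial} if it represents the identity. Rotations of a trivial word are trivial.

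\begin{proposition}[Dyer \cite{Dye01}]\label{pp:dyer}
If a word $u$ represents $w$, then $\lR(w)$ is the least number of letters that must be deleted from $u$ to leave a trivial word.
\end{proposition}

Dyer states this for reduced words. The general case follows, because each deletion multiplies the element by a reflection, and every word has a reduced subword that represents the same element.

\subsection{Winding numbers}\label{sec:winding}

Place the index $i$ at the point $i/n$ of $\RR/\ZZ$. For $i\neq j$, let $[i,j]$ and $]i,j[$ be the closed and open arcs from $i$ to $j$ in the positive direction. Let $]i,i[$ be the complement of the point $i$. The length of $]i,j[$ is
\[
 g(i,j)=\begin{cases}(j-i)/n&\text{if }i<j,\\ (j-i)/n+1&\text{if }i\geq j.\end{cases}
\]

\begin{definition}
The \emph{gaps} of a nonempty word $v=i_1\cdots i_p$ are the ordered pairs $(i_t,i_{t+1})$ for $1\leq t\leq p$, where $i_{p+1}=i_1$. The \emph{winding number} and the \emph{gain} of $v$ are
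\[
 \omega(v)=\sum_{t=1}^p g(i_t,i_{t+1}),\qquad \gamma(v)=\frac{|v|}2+1-\omega(v).
\]
For the empty word we put $\omega=1$ and $\gamma=0$.
\end{definition}

For a nonempty word, $\omega(v)$ is the number of gaps $(i,j)$ with $i\geq j$. It is invariant under rotation. It does not increase when a letter is deleted, since $g(i,l)\leq g(i,j)+g(j,l)$.

\begin{lemma}\label{lem:criterion}
Let $k\geq1$ and $G$ be integers with the following properties.
\begin{steps}
\item Every trivial word $v$ with $\omega(v)\leq k$ has $\gamma(v)\leq G$.
\item Some trivial word $v$ has $\omega(v)=k$ and $\gamma(v)=G$.
\end{steps}
Then $\lR(c^k)=(n-2)k+2-2G$.
\end{lemma}
\begin{proof}
The word $(12\cdots n)^k$ has winding number $k$. By $1^\circ$, any trivial subword $v$ of it satisfies
\[ |v|=2(\omega(v)+\gamma(v)-1)\leq2(k+G-1). \]
If the word in $2^\circ$ is nonempty, rotate it so that its last letter is at least its first. It then consists of $k$ strictly increasing runs, so it is a subword of $(12\cdots n)^k$. Hence the bound is attained, and Proposition~\ref{pp:dyer} applies.
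\end{proof}

Trivial words with large gain are built by two kinds of insertion.

\begin{lemma}\label{lem:insert}
Let $(p,q)$ be a gap of a trivial word.
\begin{steps}
\item If $l\in\,]p,q[$, then inserting $ll$ into this gap raises $\omega$ by $1$ and preserves $\gamma$.
\item If $[i,j]\subset\,]p,q[$ and $m_{ij}<\infty$, then inserting $(ij)^{m_{ij}}$ into this gap raises $\omega$ by $m_{ij}-1$ and raises $\gamma$ by $1$.
\end{steps}
\end{lemma}
\begin{proof}
In $1^\circ$ we have $g(p,l)+g(l,q)=g(p,q)$ and $g(l,l)=1$. In $2^\circ$ we have $g(p,i)+g(i,j)+g(j,q)=g(p,q)$. The other new gaps form $m_{ij}-1$ pairs $(j,i),(i,j)$, each of total length $1$.
\end{proof}

\subsection{Disc diagrams}

Let $\Sigma$ be the $2$-skeleton of the Davis complex of $W$ (see \cite{Dav08}). Its vertices are the elements of $W$. It has one edge of \emph{colour} $i$ between $w$ and $ws_i$, and one embedded $2m_{ij}$-gon of \emph{type} $\{i,j\}$ for each coset of each finite group $\langle s_i,s_j\rangle$. It is simply connected.

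A nonempty trivial word $v$ is a closed path in $\Sigma$. By van Kampen's lemma, $v$ is the boundary path of a \emph{disc diagram}, that is, a finite contractible planar $2$-complex $\Delta$ with a combinatorial map to $\Sigma$. A diagram with the fewest faces has no cancellable pair of faces (see \cite[\S2]{MW02}). An edge of $\Sigma$ lies in at most one polygon of each type, so this gives:
\begin{equation}\label{eq:reduced}
 \text{two faces of $\Delta$ with a common edge have different types.}
\end{equation}
All our diagrams satisfy \eqref{eq:reduced}. Their faces are embedded, because the polygons of $\Sigma$ are.

We write $2m_f$ for the number of sides of a face $f$. An edge is \emph{internal} if it lies on two faces, and is a \emph{bridge} if it lies on none. Let $F$, $I$ and $B$ be the numbers of faces, internal edges and bridges.

\section{Winding numbers in a diagram}\label{sec:diagram}

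In this section we fix a diagram $\Delta$ with boundary word $v$, and write $\omega=\omega(v)$ and $\gamma=\gamma(v)$.

\subsection{Angles}

Order the edges at each vertex cyclically, using an orientation of the plane. Choose the orientation so that the boundary path, on arriving at a vertex along an edge, leaves along the next edge.

An \emph{angle} at a vertex consists of an edge and its successor. If their colours are $i$ and $j$, we call it an $(i,j)$-angle and give it the \emph{width} $g(i,j)$. The angles inside faces are called \emph{corners}. The other angles correspond to the gaps of $v$.

The widths at a vertex $x$ add up to a positive integer $w(x)$. Put
\[ K=\sum_x\bigl(w(x)-1\bigr). \]

\begin{lemma}\label{lem:euler}
We have $\gamma=F-K$ and $|v|/2=\sum_f m_f-I+B$.
\end{lemma}
\begin{proof}
Let $V$ and $E$ be the numbers of vertices and edges. Counting sides of edges gives $2E=|v|+2\sum_fm_f$ and $2\sum_fm_f=E+I-B$. This proves the second formula.

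The corners of a face of type $\{i,j\}$ are alternately $(i,j)$- and $(j,i)$-angles, so their widths add up to $m_f$. Hence $V+K=\omega+\sum_fm_f$. It follows that $\gamma=E+1-V-K$, and this equals $F-K$ since $V-E+F=1$.
\end{proof}

\subsection{Wide edges}

Consider an internal edge of colour $j$ between faces of types $\{i,j\}$ and $\{j,l\}$. By \eqref{eq:reduced} we have $i\neq l$. The colours of the three consecutive edges read $i,j,l$ at one end and $l,j,i$ at the other. The four corners next to the edge have total width $2$, and the total at either end is not an integer. So at exactly one end the two corners have total width greater than $1$. We say that the edge is \emph{wide} at that end.

For a vertex $x$, let $\Gamma_x$ be the graph on the corners at $x$ in which each edge that is wide at $x$ joins the two corners next to it. Then $\Gamma_x$ is either a disjoint union of paths, or a cycle of length at least three through all the angles at $x$. Let $d_x$ be its number of edges and $\nu_x$ the size of a largest matching in it.

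\begin{lemma}\label{lem:wide}
We have $\nu_x\leq w(x)-1$ for each vertex $x$, and $I\leq3K$.
\end{lemma}
\begin{proof}
Each matched pair of corners has total width greater than $1$, so $\nu_x<w(x)$. For a union of paths we have $d_x\leq2\nu_x$, and for a cycle we have $d_x\leq2\nu_x+1\leq3\nu_x$. Finally, $I=\sum_xd_x$.
\end{proof}

\subsection{Bounds on the gain}

Assume that $m<\infty$, and call a pair of indices \emph{short} if its label is $m$. When $m'>m$, no two short pairs are separated. In that case we divide the faces into three classes. A face is \emph{short} if its type is short, \emph{useful} if its type is separated from a short pair, and \emph{idle} otherwise.

The next lemma measures the cost of joining many faces into one diagram. Its proof is a local count, which we postpone.

\begin{lemma}\label{lem:key}
Suppose that $m'>m$, and let $N$ be the number of idle faces. Then
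\[ F-1+I\ \leq\ \sum_{f\text{ useful}}m_f+N+B+5K. \]
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app}.
\end{proof}

\begin{theorem}\label{thm:bound}
Suppose that $m\geq4$ or $m'=m$. Then every trivial word $v$ with $\omega(v)\leq k$ has $\gamma(v)\leq G(k)$.
\end{theorem}
\begin{proof}
If $v$ is empty or its diagram has no faces, then $\gamma\leq0\leq G(k)$. So assume that $F\geq1$, and hence $m<\infty$. Put $y=|v|/2-m\gamma$. By the definition of $\gamma$ and Lemma~\ref{lem:euler},
\begin{equation}\label{eq:y}
 \omega=(m-1)\gamma+1+y,\qquad y=\sum_f(m_f-m)+B+(mK-I).
\end{equation}
All terms in the expression for $y$ are non-negative, by Lemma~\ref{lem:wide}. Therefore $\gamma\leq\fl{(k-1)/(m-1)}$. This number equals $G(k)$ when $m'=m$.

Now let $4\leq m<m'$. Let $\beta$ be the number of useful faces and put $\alpha=\gamma-\beta$. Each idle face has $m_f-m\geq1$. So Lemma~\ref{lem:key} gives
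\[
 \gamma-1=F-K-1\leq\sum_{f\text{ useful}}m_f+N+B+4K-I\leq y+m\beta .
\]
By \eqref{eq:y}, this says that $m\alpha\leq\omega$. Thus $\alpha\leq a$. If $m'=\infty$, then $\beta=0$ and we are done.

Otherwise $y\geq(m'-m)\beta$, so that $(m-1)\alpha+(m'-1)\beta\leq k-1$. Hence
\[
 \gamma=\alpha+\beta\leq\alpha+\frac{k-1-(m-1)\alpha}{m'-1}\leq a+\frac{k-1-(m-1)a}{m'-1},
\]
because the middle expression increases with $\alpha$. As $\gamma$ is an integer, $\gamma\leq a+b$.
\end{proof}

\section{Powers of Coxeter elements}\label{sec:main}

\subsection{Main results}

We first show that the value $G(k)$ is always attained.

\begin{proposition}\label{pp:construct}
For each $k\geq1$ there is a trivial word $v$ with $\omega(v)=k$ and $\gamma(v)=G(k)$.
\end{proposition}
\begin{proof}
Note first that $b\leq a$. Indeed, if $m'<\infty$, then $k\leq ma+m-1$ gives
\[ (m-1)b\leq(m'-1)b\leq a+m-2<(m-1)(a+1). \]
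So if $a=0$, then $G(k)=0$. In this case take the alternating word $1212\cdots$ with $k-1$ letters, followed by its reverse.

Let $a\geq1$. If $m'<\infty$, choose indices $i,j,i',j'$ in this cyclic order with $m_{ij}=m$ and $m_{i'j'}=m'$. If $m'=\infty$, choose $i,j$ with $m_{ij}=m$ such that $]j,i[$ contains an index, and read $(m'-1)b$ as $0$ below. In both cases fix an index $l\in\,]j,i[$. Put
\[
 e=k-1-(m-1)a-(m'-1)b,\qquad e_0=\max\{0,\ a-1-(m'-1)b\}.
\]
Then $e\geq e_0$, since $e\geq0$ and $k\geq ma$. Also $b+e_0\leq a$.

Let $P=(ij)^m$. We use $b$ copies of $(i'j')^{m'}$ and $e_0$ copies of $ll$ as \emph{connectors}. By Lemma~\ref{lem:insert}, a connector can be inserted into a gap $(j,i)$. It creates $m'-1$ gaps $(j',i')$ or one gap $(l,l)$, and a copy of $P$ can be inserted into each of these. Every inserted copy of $P$ creates $m-1$ new gaps $(j,i)$.

Start with $P$, which has $\omega=m$ and $\gamma=1$. Insert the connectors one at a time. After each one, fill its new gaps with copies of $P$ for as long as fewer than $a$ copies have been used in all. Before the $t$-th connector is inserted there are at least $t$ copies of $P$, so a gap $(j,i)$ is available. At the end there are exactly $a$ copies of $P$, by the choice of $e_0$.

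At least $1+(m-1)a-a\geq2$ gaps $(j,i)$ remain. Into one of them insert $e-e_0$ further pairs of equal letters, each in the middle of the previous one, using $l$ and $i$ alternately. The resulting word has gain $a+b$ and winding number $1+(m-1)a+(m'-1)b+e=k$.
\end{proof}

Combining Lemma~\ref{lem:criterion}, Theorem~\ref{thm:bound} and Proposition~\ref{pp:construct}, we obtain the first part of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
If $m\geq4$ or $m'=m$, then $\lR(c^k)=(n-2)k+2-2G(k)$ for all $k\geq1$.
\end{theorem}

\subsection{Triangle groups}

In rank three we have $m'=\infty$, so only the case $m=3$ remains.

\begin{proposition}\label{pp:three}
Let $n=3$ and $m=3$, with labels other than $(3,3,3)$. Put $\kappa=8/3$ if the labels are $(3,3,4)$, and $\kappa=3$ otherwise. Then $\omega(v)\geq\kappa\gamma(v)$ for every trivial word $v$.
\end{proposition}
\begin{proof}
\emph{Reduction to simple paths.} We use induction on $|v|$, the empty word being clear. If a rotation of $v$ has the form $llv'$, then $\omega(v)\geq\omega(v')+1$ and $\gamma(v)\leq\gamma(v')$. So the claim for $v'$ implies the claim for $v$.

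Assume that no rotation has this form, and that the closed path $v$ visits some vertex of $\Sigma$ twice. The vertices of $\Sigma$ have degree three, so the path traverses some edge twice. Up to rotation, $v=lv_1lv_2$, where the two letters $l$ are these traversals. We have
\[ \omega(v)=\omega(lv_1)+\omega(lv_2). \]
If the traversals have the same direction, then $lv_1$ and $lv_2$ are trivial, and $\gamma(v)=\gamma(lv_1)+\gamma(lv_2)-1$. If they have opposite directions, then $v_1$ and $v_2$ are trivial. In that case $\omega(v)\geq\omega(v_1)+\omega(v_2)$, and so $\gamma(v)\leq\gamma(v_1)+\gamma(v_2)$. In both cases the induction hypothesis applies.

\emph{Simple paths.} The group $W$ is generated by the reflections in the sides of a hyperbolic triangle, possibly with ideal vertices, and $\Sigma$ is dual to the resulting tiling. So a simple closed path $v$ bounds a closed disc $\Delta\subset\Sigma$, which we take as our diagram.

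Call a vertex of $\Sigma$ \emph{positive} if the colours around it read $1,2,3$, and \emph{negative} otherwise. Adjacent vertices have opposite signs. In $\Delta$, the negative vertices of degree three have $w(x)=2$, and all other vertices have $w(x)=1$.

Let $T^+$ and $T^-$ be the numbers of positive and negative interior vertices. Let $\rho$ be the number of negative boundary vertices of degree three; each of them lies on exactly one internal edge. Then
\[ K=T^-+\rho,\qquad I=3T^-+\rho,\qquad B=0. \]
Lemma~\ref{lem:euler} gives
\begin{equation}\label{eq:simple}
 \gamma=F-T^--\rho,\qquad \omega=\sum_f(m_f-1)-2T^-+1.
\end{equation}
In particular,
\begin{equation}\label{eq:three}
 \omega-3\gamma=\sum_f(m_f-4)+T^-+3\rho+1.
\end{equation}
Let $H$ be the number of hexagons in $\Delta$.

\emph{Exactly one label is $3$.} If $\Delta$ has more than one face, then each hexagon has an internal edge, and so contains a negative vertex of degree three. Distinct hexagons are disjoint. Therefore $H\leq\max\{1,T^-+\rho\}$, and \eqref{eq:three} is non-negative.

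\emph{The labels are $(3,3,r)$ with $r\geq4$.} After a cyclic shift of the indices we have $m_{12}=m_{13}=3$. Call the faces of type $\{2,3\}$ \emph{large}. They are pairwise disjoint, and there are none if $r=\infty$. From now on, sums run over the large faces of $\Delta$.

The internal edges of a large face $f$ either cover its boundary or form some number $j_f$ of disjoint arcs. In the first case put $j_f=0$. Let $\rho_f$ be the number of negative ends of these arcs. Then $\rho=\rho_0+\sum\rho_f$, where $\rho_0$ counts the negative boundary vertices that lie on an internal edge of colour $1$.

There are $T^-+\rho_0$ internal edges of colour $1$. Hexagons meet exactly along these edges, and no three hexagons have a common point. So their union has Euler characteristic $H-T^--\rho_0$. A large face $f$ meets this union in its internal edges, a set of Euler characteristic $j_f$. Since $\Delta$ is a disc,
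\begin{equation}\label{eq:hex}
 H-T^--\rho_0=1+\sum(j_f-1).
\end{equation}

Suppose that $r\geq5$. A large face has $r$ positive vertices, so $2j_f\leq r+\rho_f$. This gives $j_f\leq\fl{r/2}+\rho_f\leq r-3+\rho_f$. By \eqref{eq:three} and \eqref{eq:hex},
\[ \omega-3\gamma=2\rho_0+\sum(r-3-j_f+3\rho_f)\geq0. \]

Suppose that $r=4$. Now \eqref{eq:simple} and \eqref{eq:hex} give
\begin{equation}\label{eq:334}
 3\omega-8\gamma=1+6\rho_0+\sum(3-2j_f+8\rho_f).
\end{equation}
Count the sides of hexagons that join two internal edges of colour $1$. A hexagon with $d$ internal edges of colour $1$ has $\binom d2\geq d-1$ such sides. So there are at least $2(T^-+\rho_0)-H$ of them in all.

If the octagon of $\Sigma$ along such a side lies in $\Delta$, then the positive end of the side is an interior vertex. If it does not, then the negative end is one of the vertices counted by $\rho_0$. Each vertex lies on at most two such sides. Hence
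\[ 2(T^-+\rho_0)-H\leq2T^++2\rho_0 . \]
Let $T_f^\pm$ count the positive and negative interior vertices on $f$, so that $T^\pm=\sum T_f^\pm$. Eliminating $H$ by \eqref{eq:hex}, we obtain
\begin{equation}\label{eq:pairs}
 0\leq1+\rho_0+\sum(2T_f^+-T_f^-+j_f-1).
\end{equation}
Signs alternate around $f$, so $T_f^+-T_f^-=\rho_f-j_f$. Also $f$ has four positive vertices, so $T_f^++2j_f-\rho_f\leq4$. Together these give
\[ 2T_f^+-T_f^-+j_f-1\leq3-2j_f+2\rho_f . \]
Thus \eqref{eq:pairs} implies that \eqref{eq:334} is non-negative.
\end{proof}

This yields the remaining parts of Theorem~\ref{thm:A}.

\begin{theorem}
In the setting of Proposition~\ref{pp:three}, we have $\lR(c^k)=k+2-2\fl{k/\kappa}$ for all $k\geq1$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:criterion} with $G=\fl{k/\kappa}$. Condition $1^\circ$ is Proposition~\ref{pp:three}. If $\kappa=3$ or $k\leq2$, then condition $2^\circ$ is Proposition~\ref{pp:construct}.

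So let $k\geq3$, $m_{12}=m_{13}=3$ and $m_{23}=4$. In $W$ we have $1212=21$ and $3131=13$. Hence the word $12\,123\,13\,123$ represents $(s_2s_3)^2$, and
\[ Z=(12\,123\,13\,123)^2 \]
is trivial. It has $(\omega,\gamma)=(8,3)$, while $(12)^3$ has $(\omega,\gamma)=(3,1)$. Both words have at least two gaps $(2,1)$.

Given two trivial words $v_1,v_2$ with this last property, rotate them to start with $1$ and end with $2$. Then $3v_13v_2$ is trivial and again has at least two gaps $(2,1)$. Its winding number and gain are the sums of those of $v_1$ and $v_2$.

Write $G=3p+q$ with $0\leq q\leq2$, and combine $p$ copies of $Z$ with $q$ copies of $(12)^3$. The result has gain $G$ and winding number $8p+3q=\lceil8G/3\rceil\leq k$. Nested insertions of $33$ and $11$, starting in a gap $(2,1)$, raise the winding number to $k$ without changing the gain.
\end{proof}

\subsection{Consequences}

For single braided groups, the formula extends to all prefixes of $ccc\cdots$.

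\begin{corollary}\label{cor:single}
Let all labels of $W$ equal $m$, where $3\leq m<\infty$ and $(n,m)\neq(3,3)$. Then
\[
 G(k)=\begin{cases}\fl{k/m}&\text{if }n=3,\\ \fl{(k-1)/(m-1)}&\text{if }n\geq4,\end{cases}
\]
and
\[
 \lR(c^\lambda s_1\cdots s_r)=\lambda(n-2)+r-
 \begin{cases}2G(\lambda+1)&\text{if }2\leq r\leq n,\ \lambda\geq0,\\ 2G(\lambda)&\text{if }r=1,\ \lambda\geq1.\end{cases}
\]
\end{corollary}
\begin{proof}
We have $m'=\infty$ for $n=3$ and $m'=m$ for $n\geq4$. This gives the value of $G(k)$, and Theorem~\ref{thm:main} applies.

Let $r\geq2$ and $k=\lambda+1$. Consider the word built in Proposition~\ref{pp:construct} with $(i,j)=(1,2)$. It is empty, or has a gap $(1,1)$, or has a gap $(2,1)$. Cutting it at that gap gives a subword of $(12\cdots n)^\lambda12$. This is a longest trivial subword of $(12\cdots n)^k$, so it is also a longest trivial subword of $(12\cdots n)^\lambda1\cdots r$. Its length is $2(\lambda+G(\lambda+1))$, and the formula follows.

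For $r=1$, the element $c^\lambda s_1$ is conjugate to $s_2\cdots s_nc^{\lambda-1}$. The automorphism that shifts all indices down by one, modulo $n$, sends the latter to $c^{\lambda-1}s_1\cdots s_{n-1}$. This element is covered by the first case.
\end{proof}

Letting $k$ tend to infinity gives the stable values.

\begin{corollary}
In the first two cases of Theorem~\ref{thm:A},
\[ \srl(c)=n-2-\frac{2}{m\,(1-1/m')}. \]
For the triangle group $(3,3,4)$ we have $\srl(c)=1/4$.
\end{corollary}
\begin{proof}
In \eqref{eq:G} we have $a/k\to1/m$ and $b/k\to1/(m(m'-1))$. For $(3,3,4)$ the limit is $1-2\cdot\frac38$.
\end{proof}

\section{Examples}

\begin{example}
Table~\ref{table} lists some values of $\lR(c^k)$. In the last two rows, $W$ has rank four, with $m_{12}=m_{34}=4$ and all other labels infinite. The two short pairs are separated in the order $1,2,3,4$, but they cross in the order $1,3,2,4$. So even the stable reflection length depends on the choice of Coxeter element.

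\begin{table}[ht]\centering
\caption{Values of $\lR(c^k)$}\label{table}
\begin{tabular}{l|ccccccccc|c}
\toprule
$k$&1&2&3&4&5&6&7&8&9&$\srl(c)$\\
\midrule
$(\infty,\infty,\infty)$&3&4&5&6&7&8&9&10&11&$1$\\
$(4,4,4)$&3&4&5&4&5&6&7&6&7&$1/2$\\
$(3,3,5)$&3&4&3&4&5&4&5&6&5&$1/3$\\
$(3,3,4)$&3&4&3&4&5&4&5&4&5&$1/4$\\
\midrule
$c=s_1s_2s_3s_4$&4&6&8&8&10&12&12&14&16&$4/3$\\
$c=s_1s_3s_2s_4$&4&6&8&8&10&12&14&14&16&$3/2$\\
\bottomrule
\end{tabular}
\end{table}
\end{example}

We finish with the counterexample to Lotz's conjecture.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $W$ have generators $t,x_1,x_2,x_3,y_1,y_2,y_3$, where each $x_i$ commutes with each $y_j$ and all other labels are infinite. Let $U$ be the universal Coxeter group on these generators. Consider
\[
 u=x_1x_2x_3\;t\;y_1y_2y_3\;t\;x_3x_2x_1\;t\;y_3y_2y_1\;t .
\]
No two adjacent letters are equal or commute. By Tits' solution of the word problem (see \cite{Dav08}), $u$ is the only reduced word for its element of $W$.

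By Proposition~\ref{pp:dyer}, omitting a letter lowers the reflection length exactly when that letter belongs to a smallest set whose deletion leaves a trivial word. We determine these sets in both groups. In either group, a trivial word contains each generator an even number of times. The letters $t$ cut $u$ cyclically into four blocks.

In $W$, deleting the four letters $t$ leaves a trivial word. Suppose instead that a trivial subword keeps two or four of them. The group $W$ is the free product of $\langle t\rangle$ and the subgroup generated by the other six letters. So if four are kept, what remains of some block is trivial. If two are kept, both stretches between them are trivial, and one of these comes from a single block or from two adjacent blocks. Two adjacent blocks contain no repeated generator. Hence in both cases a whole block is deleted, and by parity so is the opposite block. This takes six letters. Therefore the only smallest set in $W$ consists of the four letters $t$.

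In $U$, a trivial subword cannot keep both an $x_i$ and a $y_j$. Otherwise, killing the other five generators would give $x_iy_jx_iy_j=1$ in the infinite dihedral group. So all six letters $x_i$, or all six letters $y_j$, must be deleted. Either deletion already leaves a trivial word. Therefore no smallest set in $U$ contains a letter $t$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:key}}\label{app}

We may assume that $F\geq1$. Recall that no two short pairs are separated.

Call an $(i,j)$-corner \emph{free} if the arc $]j,i[$ contains a short pair. Only useful faces have free corners. For a useful face $f$ of type $\{i,j\}$, exactly one of $]i,j[$ and $]j,i[$ contains a short pair, so $f$ has exactly $m_f$ free corners. We will use the following observation.
\begin{itemize}
\item[$(*)$] If an $(i,j)$-corner is not free and its face is not idle, then $[i,j]$ contains a short pair.
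\end{itemize}

Place one \emph{token} on each free corner, each idle face and each bridge. If $\tau$ is the number of tokens, we must show that $F-1+I\leq\tau+5K$.

\medskip\noindent\emph{Reduction to one vertex.}
A \emph{block} is the union of a maximal set of faces that is connected through internal edges. A \emph{piece} is a block or a bridge. Distinct pieces have no edge in common.

The incidence graph of pieces and vertices is connected. Choose a spanning tree of it, rooted at a block. Each vertex $x$ then has one parent piece and some child pieces. Let $b_x$ be the number of its child blocks. Assign the following tokens to $x$:
\begin{itemize}
\item those on the free corners at $x$;
\item those on the idle faces of its child blocks;
\item the one on its parent, if the parent is a bridge.
\end{itemize}
Let $\tau_x$ be their number. One end of a bridge is its parent, so a bridge is the parent of at most one vertex. Thus no token is assigned twice.

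Let $r_x$ be the number of edges in a spanning forest of $\Gamma_x$. Consider the graph on the faces whose edges are the internal edges of $\Delta$. Its components correspond to the blocks, and a spanning forest of it contains at most $r_x$ edges that are wide at $x$. Therefore $F-1\leq\sum_x(r_x+b_x)$. Since $I=\sum_xd_x$, it suffices to prove that
\begin{equation}\label{eq:local}
 r_x+d_x+b_x\leq5(w(x)-1)+\tau_x
\end{equation}
for each vertex $x$. Write $\nu=\nu_x$ and $w'=w(x)-\nu$. By Lemma~\ref{lem:wide} we have $w'\geq1$.

If $\Gamma_x$ is a cycle, then only one piece contains $x$, so $b_x=0$. In this case $r_x+d_x=2d_x-1\leq4\nu+1\leq5\nu$, and \eqref{eq:local} holds.

Now let $\Gamma_x$ be a union of paths, so that $r_x+d_x\leq4\nu$. Call a piece containing $x$ \emph{plain} if none of its edges is wide at $x$. At most $\nu$ pieces containing $x$ are not plain. Call a child block \emph{unpaid} if it is plain, has no idle face, and has no free corner at $x$. Let $z$ be the number of unpaid blocks. Every other plain child block carries a token assigned to $x$. So \eqref{eq:local} follows from the next two claims.
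\begin{steps}
\item If $w'\geq2$, then $z\leq2w'-1$, and hence $z\leq5(w'-1)$.
\item If $w'=1$, then $z\leq1$. If moreover $z=1$ and the parent of $x$ is plain, then the parent carries a token assigned to $x$.
\end{steps}

\medskip\noindent\emph{Proof of the claims.}
Mark the edges at $x$, in their cyclic order, as points of the circle $\RR/w(x)\ZZ$. Take the widths of the angles as the distances between consecutive points, and let an edge of colour $i$ lie over $i/n\in\RR/\ZZ$.

A component of $\Gamma_x$ with $d\geq1$ edges covers an arc of length greater than $\lceil d/2\rceil$. Erase the marks of its wide edges, and shorten this arc by the integer $\lceil d/2\rceil$. Doing so for all such components gives the circle $\RR/w'\ZZ$. The remaining marks are still distinct and still lie over their colours. Each corner at $x$ of a plain block is a closed arc of unchanged length, and arcs that belong to different blocks are disjoint.

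Choose one corner at $x$ in each unpaid block. By $(*)$, the image of each chosen arc in $\RR/\ZZ$ contains a short pair. No two of these images are disjoint, because no two short pairs are separated.

Consequently, any closed arc that contains two chosen arcs has length at least $1$. Grouping consecutive chosen arcs in twos gives $\fl{z/2}$ disjoint proper closed arcs, each of length at least $1$. Hence $\fl{z/2}<w'$, that is, $z\leq2w'-1$. This proves $1^\circ$ and the first part of $2^\circ$.

Finally, let $w'=z=1$, and suppose that the parent is plain. If it is a bridge, then it carries a token assigned to $x$. If it is a block, take one of its corners at $x$, say an $(i,j)$-corner. The arc of the unpaid block lies in $]j,i[$ and contains a short pair. So this corner is free, and it carries the required token. \qed

\end{document}
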